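\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Optimal Pricing of Information, One State at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A buyer must choose between a risky action and a safe one, and a seller knows the state on which the risky payoff depends. Liu, Shen and Xu (2021) found the seller's revenue-optimal mechanism in closed form. It is a menu of threshold experiments, given in three different cases by three ironed virtual values. We give a short, self-contained proof of their theorem, for irregular type distributions and against all sequential mechanisms. The proof puts a price, possibly negative, on each state and solves one monopoly problem per state. The three cases become one, and the shapes of the payment and the surplus can be read off the prices. We also obtain a min--max formula for the optimal revenue and correct the statement in one degenerate case.
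\end{abstract}

\section{Introduction}

A lender deciding on a loan may first buy a report on the applicant. What the report is worth depends on the lender's margin, which the vendor does not know. A lender with a very low margin would refuse almost every applicant, and one with a very high margin would accept almost every applicant. Neither will pay much. The vendor therefore faces a screening problem in which participation can bind at the bottom of the type space, at the top, or at both ends.

\citet{LSX}, henceforth LSX, solved this problem for a buyer whose active action pays $v(q,t)=\alpha(q)[t+\beta(q)]$ in state $q$ when his type is $t\sim F$. Their Theorem~1 has one case for each pattern of binding constraints. In each case it identifies the optimal experiments and payments, and describes how the payment and the buyer's surplus vary with $t$.

Their proof follows \citet{Myerson} and optimizes type by type. It first reduces to one-round mechanisms, to non-negative payments and to responsive experiments, and then characterizes feasibility. It compares different ironed virtual values by an induction over ironing intervals, and deduces that ironing is continuous in a mixing weight. Finally, it verifies each of the three cases separately, with a covering argument for the monotonicity of payments. This paper shows that these steps can be dropped if one optimizes state by state.

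\subsection*{Main Result}

We prove the theorem of LSX (Theorem~\ref{thm:main} below) from one observation. Regard ``being told to act in state $q$'' as a good. If the types above a cutoff $\tau(q)$ buy this good, its price is $\rho(q)=v(q,\tau(q))$, and it earns $\rho(q)[1-F(\tau(q))]$. A buyer can always act without advice, so he can get the bundle of all states for free. The seller must therefore give every type a rebate of at least $\max\{\Ex\rho,0\}$, which is at least $(1-c)\Ex\rho$ for every $c\in[0,1]$. This leads to an upper bound on revenue,
\begin{equation}\label{eq:D}
D(c)=\Ex\Big[\max_{x}\ v(q,x)\,\big(c-F(x)\big)\Big],
\end{equation}
where $x$ ranges over types and $\Ex$ averages over the state. The mechanism of LSX picks a maximizing $x$ in every state, and its $c$ makes the estimate of the rebate exact. So it is optimal, and the optimal revenue is $\min_c D(c)$.

The maximum in \eqref{eq:D} is non-negative, so prices are non-negative where $F(\tau)<c$ and non-positive where $F(\tau)>c$. This is why the payment first rises and then falls.

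The full proof consists of three short lemmas and one verification common to all cases. It uses only elementary real analysis and no result of LSX. Ironing appears only to match our cutoffs with the formulas in their statement.

\subsection*{Related Works}

\textbf{Selling information.} The model, the mechanism and the theorem are due to LSX, whose proof is the only earlier one we know. Sequential mechanisms come from \citet{BKP}, who showed that one round suffices when type and state are independent. The imitation argument in Section~\ref{sec:constraints} is the idea behind that result. \citet{BBS} and \citet{Zhong} solve binary-state models with a multiplier on an integral constraint, which plays the role of our $c$. \citet{ES} obtain a related threshold structure when actions are contractible. \citet{KSY} study a different question, namely when a posted price for full information is optimal.

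\textbf{Nonlinear pricing and ironing.} Pricing each increment of a good as a separate market is the demand-profile method of \citet{GLS} and \citet{Wilson}; see \citet{Armstrong} for a survey. Our proof applies this method with states as the increments. The link between ironed virtual values and monopoly pricing is classical \citep{Myerson,BR}. Inverse allocations are also used in the recent preprint \citet{IwC}. Our reduction to threshold experiments is the exchange argument of \citet{NP}.

\textbf{Type-dependent outside options.} Replacing $1-F$ by $c-F$ is the usual effect of multipliers on participation constraints \citep{LS,Jullien}. A related saddle-point argument appears in \citet{LW}. We claim none of these devices as new. Our contribution is to combine them so that a single system of prices yields every assertion of the theorem.

\section{Model and Problem Formulation}

\subsection{The Setup}

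The buyer (he) has a private type $t\in T=[t_1,t_2]$, with distribution function $F$ and a continuous positive density $f$. The seller (she) observes a state $q$, drawn independently of $t$ from a known distribution on a measurable space. The buyer's \emph{passive} action pays $0$. His \emph{active} action pays
\[
v(q,t)=\alpha(q)[t+\beta(q)],\qquad \alpha(q)\ge 0 .
\]
Throughout, $\Ex$ is expectation over $q$ alone, and we often omit the argument $q$. We take $\alpha$ and $\alpha\beta$ to be integrable, so that the prior value $v(t)=\Ex[v(q,t)]$ is defined. As in LSX, the distribution of $\beta$ has no point masses; Section~\ref{sec:general} removes this assumption. We write $x_+=\max\{x,0\}$.

\subsection{Mechanism Space}

\begin{definition}[\textbf{Sequential Mechanisms}]
A sequential mechanism is a game tree of finite depth with three kinds of internal nodes. At a \emph{transfer node}, a specified amount of either sign is paid to the seller. At a \emph{seller node}, a child is drawn from a specified distribution that may depend on $q$. At a \emph{buyer node}, the buyer picks a child. The buyer may leave at any time, and chooses his action once the interaction is over.
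\end{definition}

Each type behaves optimally, and the seller's \emph{revenue} is the expected total transfer. A mechanism is \emph{optimal} if no sequential mechanism has higher revenue.

\begin{definition}[\textbf{One-round Mechanisms}]
In the one-round mechanism $(\pi,p)$, the buyer reports a type $t$ and pays $p(t)$. He is then recommended the active action with probability $\pi(q,t)$, and the passive action otherwise. The mechanism is \emph{feasible} if it is optimal for every type to participate, report truthfully and obey.
\end{definition}

\subsection{Constraints on Every Mechanism}\label{sec:constraints}

Fix any sequential mechanism. A \emph{plan} for the buyer specifies his moves, when he leaves, and his final action. A plan determines an expected payment and, in each state, a probability of taking the active action. Since $q$ and $t$ are independent, neither depends on which type uses the plan. Let $p(t)$ and $\pi(q,t)$ be these quantities for the plan chosen by type $t$, and put
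\[
u(t)=\Ex[\pi(q,t)v(q,t)]-p(t),\qquad P_\pi(t)=\Ex[\alpha(q)\pi(q,t)].
\]
Type $t$ can copy the plan of any type $t'$, or leave at once. Hence
\begin{align}
\text{IC:}\quad &u(t)\ \ge\ \Ex[\pi(q,t')v(q,t)]-p(t')\ =\ u(t')+(t-t')P_\pi(t'),\label{eq:IC}\\
\text{IR:}\quad &u(t)\ \ge\ v(t)_+ .\label{eq:IR}
\end{align}
The revenue is $\int_T p\,\dd F$, and the buyer's \emph{surplus} is $s(t)=u(t)-v(t)_+$. Inequalities \eqref{eq:IC} and \eqref{eq:IR} are all that we use about competing mechanisms.

\section{The Optimal Mechanism}

\begin{definition}[\textbf{Virtual Values and Ironing}]\label{def:iron}
For $c\in[0,1]$, the \emph{mixed virtual value} is
\[
\phi_c(t)=t+\frac{F(t)-c}{f(t)} .
\]
The \emph{lower} and \emph{upper} virtual values are $\phi_1$ and $\phi_0$, and $\phi_c=c\phi_1+(1-c)\phi_0$. For $z\in[0,1]$ let $H(z)=\int_0^z\phi_c(F^{-1}(r))\,\dd r$ and
\[
L(z)=\min\big\{\gamma H(z')+(1-\gamma)H(z''):\ \gamma,z',z''\in[0,1],\ \gamma z'+(1-\gamma)z''=z\big\}.
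\]
The \emph{ironed} virtual value is $\phi_c^+(t)=L'(F(t))$.
\end{definition}

The function $L$ is the convex envelope of $H$: it is continuous, and it is the largest convex function below $H$. For definiteness, $L'$ denotes the right derivative, and the left derivative at $z=1$. Thus $\phi_c^+$ is non-decreasing. Define the \emph{threshold experiments}
\[
\pi_c(q,t)=\one\{\beta(q)\ge-\phi_c^+(t)\}
\]
and the quantities
\[
Y(c)=\int_{t_1}^{t_2}P_{\pi_c}(x)\,\dd x,\qquad V_L=v(t_1)_++Y(1),\qquad V_H=v(t_1)_++Y(0).
\]

\begin{theorem}[\textbf{Liu, Shen and Xu}]\label{thm:main}
Every instance falls into at least one of the following cases. In each case, the one-round mechanism $(\pi_c,p^*)$ is feasible and optimal.
\begin{enumerate}
\item If $v(t_2)\le V_L$ and $v(t_1)\le0$, take $c=1$ and
\begin{equation}\label{eq:pay1}
p^*(t)=\Ex[\pi_c(q,t)v(q,t)]-\int_{t_1}^{t}P_{\pi_c}(x)\,\dd x .
\end{equation}
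This payment is non-decreasing on $T$.
\item If $v(t_2)\ge V_H$, take $c=0$ and
\begin{equation}\label{eq:pay2}
p^*(t)=\Ex[\pi_c(q,t)v(q,t)]+\int_{t}^{t_2}P_{\pi_c}(x)\,\dd x-v(t_2).
\end{equation}
This payment is non-increasing on $T$.
\item If $V_L<v(t_2)<V_H$, then $Y(c)=v(t_2)$ has a solution $c\in(0,1)$. Take any such $c$, and the payment \eqref{eq:pay1}. This payment is non-decreasing where $F(t)\le c$ and non-increasing where $F(t)\ge c$.
\end{enumerate}
If $v(\bar t)=0$, then in every case $s(t)$ is convex and non-decreasing for $t\le\bar t$, and convex and non-increasing for $t\ge\bar t$.
\end{theorem}

\begin{remark}
LSX state Case 1 without the condition $v(t_1)\le0$, which they infer from $v(t_2)\le V_L$. The inference fails in a degenerate situation. Let $v(q,t)=t+q$, with $t$ uniform on $[0,1]$ and $q$ uniform on $[2,3]$. Then $v(t_2)=V_L=V_H=7/2$, and \eqref{eq:pay1} charges $5/2$ for a constant signal. The added condition loses nothing. Whenever $v(t_1)>0$, payment \eqref{eq:pay1} gives $u(t_1)=0$ and violates IR, and Step 1 below shows that the instance belongs to Case 2.
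\end{remark}

\begin{remark}
The proof also shows that the optimal revenue equals $\min_{c\in[0,1]}D(c)$, and that the $c$ in the theorem attains this minimum.
\end{remark}

\subsection{An Example}

Let $v(q,t)=t-q$, with $t$ and $q$ uniform on $[0,1]$. In state $q$, the product $(x-q)(c-x)$ is largest at $x=(q+c)/2$. Hence $D(c)=\Ex[(c-q)^2]/4$, whose minimum is $1/48$, attained at $c=1/2$. The price of state $q$ is then $\rho(q)=1/4-q/2$. These prices average to zero, so no rebate is needed. Type $t$ buys the states $q\le y$, where $y$ is $\phi_{1/2}(t)=2t-1/2$ truncated to $[0,1]$. He pays $\int_0^y\rho(q)\,\dd q=y(1-y)/4$. The payment rises until $t=1/2$ and falls afterwards, when the states being added have negative prices.

\section{Proof of the Main Theorem}

We first introduce state prices and use them to bound the revenue of every mechanism. We then identify the prices of $\pi_c$, and check that $(\pi_c,p^*)$ is feasible and meets the bound.

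\subsection{State Prices and a Revenue Bound}

Call $\pi$ \emph{nested} if, for each $q$, the function $\pi(q,\cdot)$ is $\{0,1\}$-valued and non-decreasing. Its \emph{cutoff} and \emph{state price} are
\[
\tau(q)=t_2-\int_{t_1}^{t_2}\pi(q,x)\,\dd x\ \in T,\qquad \rho(q)=v(q,\tau(q)).
\]
Thus $\pi(q,t)=0$ for $t<\tau(q)$, $\pi(q,t)=1$ for $t>\tau(q)$, and $v(q,t)-\rho=\alpha\,(t-\tau)$.

\begin{lemma}[\textbf{Accounting by States}]\label{lem:account}
If $\pi$ is nested, then for all $t\in T$ and $c\in[0,1]$,
\begin{align}
\Ex[\pi(q,t)v(q,t)]-\int_{t_1}^{t}P_\pi(x)\,\dd x&=\Ex[\pi(q,t)\rho],\label{eq:a}\\
v(t_2)-\int_{t_1}^{t_2}P_\pi(x)\,\dd x&=\Ex\rho,\label{eq:b}\\
\int_T\Big(\Ex[\pi(q,x)\rho]-(1-c)\Ex\rho\Big)\,\dd F(x)&=\Ex\big[v(q,\tau)\,(c-F(\tau))\big].\label{eq:c}
\end{align}
\end{lemma}

\begin{proof}
In each state,
\[
\alpha\int_{t_1}^t\pi(q,x)\,\dd x=\alpha\,(t-\tau)_+=\pi(q,t)\,[v(q,t)-\rho].
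\]
Taking expectations gives \eqref{eq:a}. At $t=t_2$ the middle term equals $v(q,t_2)-\rho$, which gives \eqref{eq:b}. Finally, $\int_T\pi(q,x)\,\dd F(x)=1-F(\tau)$ gives \eqref{eq:c}.
\end{proof}

\begin{lemma}[\textbf{Revenue Bound}]\label{lem:bound}
For every $c\in[0,1]$, every sequential mechanism has revenue at most $D(c)$.
\end{lemma}

\begin{proof}
Let $\pi,p,u$ be as in Section~\ref{sec:constraints}. For $t'<t$, applying \eqref{eq:IC} in both directions gives
\[
(t-t')P_\pi(t')\le u(t)-u(t')\le(t-t')P_\pi(t).
\]
So $P_\pi$ is non-decreasing, and summing over finer and finer partitions gives $u(t)=u(t_1)+\int_{t_1}^tP_\pi(x)\,\dd x$.

The map $y\mapsto\Ex[\alpha\one\{\beta\ge y\}]$ is non-increasing on $[-\infty,\infty]$ and runs from $\Ex\alpha$ to $0$. It is continuous because $\beta$ has no point masses. Let $\theta(t)$ be the largest $y$ at which it equals $P_\pi(t)$. Then $\theta$ is non-increasing, so $\hat\pi(q,t)=\one\{\beta(q)\ge\theta(t)\}$ is nested, and $P_{\hat\pi}=P_\pi$. At each $t$,
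\begin{equation}\label{eq:NP}
\Ex[(\hat\pi-\pi)\,v(q,t)]=\Ex[(\hat\pi-\pi)\,\alpha\,(\beta-\theta(t))]\ge0 .
\end{equation}
The equality uses $\Ex[(\hat\pi-\pi)\alpha]=0$, and the second integrand is non-negative in every state. (If $\theta(t)$ is infinite, then $P_\pi(t)\in\{0,\Ex\alpha\}$, so $\alpha\hat\pi=\alpha\pi$ almost surely and the left side is $0$.)

Let $\tau$ and $\rho$ be the cutoff and state price of $\hat\pi$. IR at $t_1$ gives $u(t_1)\ge0$. IR at $t_2$ and \eqref{eq:b} give $u(t_1)\ge\Ex\rho$. Hence $u(t_1)\ge(1-c)\Ex\rho$. By \eqref{eq:NP} and \eqref{eq:a},
\[
p(t)=\Ex[\pi(q,t)v(q,t)]-\int_{t_1}^tP_\pi(x)\,\dd x-u(t_1)\ \le\ \Ex[\hat\pi(q,t)\rho]-(1-c)\Ex\rho .
\]
By \eqref{eq:c}, the revenue is at most $\Ex[v(q,\tau)(c-F(\tau))]\le D(c)$.
\end{proof}

\subsection{The Prices of the Threshold Experiments}

The rule $\pi_c$ is nested. Let $\tau_c$ and $\rho_c$ be its cutoff and state price, and put
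\[
B(c)=\Ex\rho_c,\qquad t_c=F^{-1}(c).
\]
So $B(c)$ is the price of the bundle of all states.

\begin{lemma}[\textbf{Monopoly Cutoffs}]\label{lem:cutoff}
Let $c\in[0,1]$.
\begin{enumerate}
\item[(a)] In every state, $\tau_c(q)$ maximizes $(x+\beta(q))(c-F(x))$ over $x\in T$. Almost surely it is the only maximizer.
\item[(b)] If $\pi_c(q,t_c)=1$ then $\rho_c(q)\ge0$. If $\pi_c(q,t_c)=0$ then $\rho_c(q)\le0$.
\item[(c)] $B$ is continuous at $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\phi_c(x)f(x)$ is the derivative of $x(F(x)-c)$, we have
\begin{equation}\label{eq:H}
H(z)=(z-c)F^{-1}(z)+ct_1 .
\end{equation}

(a) Fix $q$, and let $b=\beta(q)$ and $H_b(z)=H(z)+bz$. By \eqref{eq:H}, the objective equals $c(t_1+b)-H_b(F(x))$. So we must show that $z^*=F(\tau_c)$ minimizes $H_b$.

The convex envelope of $H_b$ is $L_b(z)=L(z)+bz$. Its slope at $F(t)$ is $\phi_c^+(t)+b$, which is negative for $t<\tau_c$ and non-negative for $t>\tau_c$. Hence $z^*$ is the leftmost minimizer of $L_b$. By Definition~\ref{def:iron}, $z^*$ is an average of one or two points $z_i$, with positive weights, such that $L_b(z^*)$ is the same average of the values $H_b(z_i)$. As $H_b(z_i)\ge L_b(z_i)\ge L_b(z^*)$, these inequalities are equalities. So each $z_i$ minimizes $L_b$ and is at least $z^*$, which forces $z_i=z^*$. Therefore $H_b(z^*)=\min L_b\le\min H_b$, as required.

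Any other minimizer of $H_b$ also minimizes $L_b$, which is then constant on an interval. In that event $\beta(q)=-\phi_c^+(t)$ for some rational $t\in T$, and this has probability zero.

(b) Comparing $x=\tau_c$ with $x=t_c$ in (a) gives $\rho_c\cdot(c-F(\tau_c))\ge0$. This proves the claim when $\tau_c<t_c$ and when $\tau_c>t_c$. When $\tau_c=t_c$ we have $\rho_c=\alpha\,(t_c+\beta)$, so it suffices to show that $\phi_c^+(t_c)=t_c$. Let $\ell(z)=(z-c)t_c+ct_1$. By \eqref{eq:H}, the difference $H(z)-\ell(z)=(z-c)(F^{-1}(z)-t_c)$ is non-negative, and is $o(|z-c|)$ as $z\to c$. Hence $\ell\le L\le H$, and $L'(c)=t_c$.

(c) Let $c_n\to c$. The objective in (a) is jointly continuous in $(x,c)$, so every limit point of $\tau_{c_n}(q)$ is a maximizer for $c$. By uniqueness, $\tau_{c_n}\to\tau_c$ almost surely. Dominated convergence gives $B(c_n)-B(c)=\Ex[\alpha\,(\tau_{c_n}-\tau_c)]\to0$.
\end{proof}

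\subsection{Deriving the Optimal Mechanism in All Three Cases}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1: one formula for the three cases.} By \eqref{eq:b}, $Y(c)=v(t_2)-B(c)$. Therefore
\[
v(t_2)\le V_L\iff B(1)\le v(t_1)_+,\qquad v(t_2)\ge V_H\iff B(0)\ge v(t_1)_+ .
\]
Since $\tau_0\ge t_1$, we have $B(0)\ge v(t_1)$. So every instance with $v(t_1)>0$ is in Case 2, and the cases are exhaustive. Case 1 gives $B(1)\le0$, and Case 2 gives $B(0)\ge0$. Case 3 gives $B(0)<0<B(1)$. Its equation $Y(c)=v(t_2)$ says that $B(c)=0$, and has a solution in $(0,1)$ by Lemma~\ref{lem:cutoff}(c).

Fix $c$ as in the theorem, and write $\pi,\tau,\rho,B$ for $\pi_c,\tau_c,\rho_c,B(c)$. In every case,
\begin{equation}\label{eq:slack}
B\le0\ \text{ if }c>0,\qquad B\ge0\ \text{ if }c<1,
\end{equation}
and so $(1-c)B=B_+$. By \eqref{eq:a} and \eqref{eq:b}, the payment in every case is
\begin{equation}\label{eq:price}
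p^*(t)=\Ex[\pi(q,t)\rho]-B_+ .
\end{equation}

\textbf{Step 2: payments.} As $t$ grows, states join the set $\{q:\pi(q,t)=1\}$. By Lemma~\ref{lem:cutoff}(b), those in the set at $t_c$ have non-negative prices, and all others have non-positive prices. Hence $p^*$ is non-decreasing on $[t_1,t_c]$ and non-increasing on $[t_c,t_2]$. This gives the three monotonicity claims. The same signs, with \eqref{eq:slack}, give
\begin{align*}
p^*(t)&=\Ex[\pi(q,t)\rho]\ge0&&\text{if $c>0$ and $t\le t_c$},\\
p^*(t)&=-\Ex[(1-\pi(q,t))\rho]\ge0&&\text{if $c<1$ and $t\ge t_c$}.
\end{align*}
Every type is covered by one of these lines, so $p^*\ge0$.

\textbf{Step 3: surplus.} By \eqref{eq:price}, a type $t$ who reports $t'$ and obeys receives
\begin{equation}\label{eq:obey}
B_++\Ex[\pi(q,t')\,\alpha\,(t-\tau)].
\end{equation}
Setting $t'=t$, and using $v(t)=B+\Ex[\alpha\,(t-\tau)]$, we obtain
\[
u(t)=B_++\Ex[\alpha\,(t-\tau)_+],\qquad u(t)-v(t)=(-B)_++\Ex[\alpha\,(\tau-t)_+].
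\]
Both functions are non-negative, so IR holds. Both are convex, the first is non-decreasing, and the second is non-increasing. The surplus equals the first for $t\le\bar t$ and the second for $t\ge\bar t$.

\textbf{Step 4: incentives.} After reporting $t'$, the buyer can obey the recommendation, ignore it, or reverse it; randomizing only averages these payoffs. Obeying yields \eqref{eq:obey}, which is at most $u(t)$. Ignoring it yields at most $v(t)_+-p^*(t')$, which is at most $u(t)$ by Steps 2 and 3.

Reversing is no better than ignoring. Indeed, let $\theta=-\phi_c^+(t')$. If $t+\theta\le0$, then $v(q,t)\le0$ whenever the passive action is recommended, so never acting is at least as good as reversing. If $t+\theta>0$, then $v(q,t)\ge0$ whenever the active action is recommended, so always acting is at least as good. Thus the mechanism is feasible.

\textbf{Step 5: optimality.} Since $B_+=(1-c)B$, equations \eqref{eq:price} and \eqref{eq:c} show that the revenue is $\Ex[v(q,\tau)(c-F(\tau))]$. This equals $D(c)$, by Lemma~\ref{lem:cutoff}(a) and $\alpha\ge0$. By Lemma~\ref{lem:bound}, no sequential mechanism earns more, and $c$ minimizes $D$.
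\end{proof}

\section{Generalization to Point Masses}\label{sec:general}

The proof of Theorem~\ref{thm:main} is complete. In an appendix, LSX also allow $\beta$ to have point masses, by randomizing at the threshold. The argument above covers this extension as well. We do not treat the extensions to nonlinear payoffs and to correlated types, which they outline separately from their theorem.

\begin{proposition}
Let $\beta$ have an arbitrary distribution, and let $\tilde\pi_c(q,t)=\one\{\beta(q)>-\phi_c^+(t)\}$. Theorem~\ref{thm:main} remains true with one change. In Case 3, $\pi_c$ is replaced by $\pi=\lambda\pi_c+(1-\lambda)\tilde\pi_c$, where $c,\lambda\in[0,1]$ satisfy $\int_{t_1}^{t_2}P_\pi(x)\,\dd x=v(t_2)$. Such a pair exists.
\end{proposition}

\begin{proof}
Append to the state an independent variable $\xi$, uniform on $[0,1]$, that does not affect payoffs. In Lemma~\ref{lem:bound}, define $\theta$ and $\hat\pi$ using $\beta+\varepsilon\xi$, which has no point masses for $\varepsilon>0$. The left side of \eqref{eq:NP} is then at least $-\varepsilon\Ex\alpha$, so the revenue is at most $D(c)+\varepsilon\Ex\alpha$. Letting $\varepsilon\to0$ recovers the lemma.

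Let $\tilde\tau_c$ be the cutoff of $\tilde\pi_c$, and let $\tilde B(c)=\Ex[v(q,\tilde\tau_c)]\ge B(c)$. The proof of Lemma~\ref{lem:cutoff}(a) shows that $\tau_c$ is the smallest maximizer. Exchanging left and right shows that $\tilde\tau_c$ is the largest. The proof of part (b) applies to both rules. Now implement $\pi$ by using $\pi_c$ when $\xi\le\lambda$ and $\tilde\pi_c$ otherwise. On the enlarged state space this rule is nested, has a maximizing cutoff in every state, and satisfies part (b). Its bundle price is $\lambda B(c)+(1-\lambda)\tilde B(c)$. By \eqref{eq:b}, the condition on $c$ and $\lambda$ says that this price is zero. So Steps 1--5 apply once such a pair is found in Case 3.

In that case $B(0)<0<B(1)$. Let $c=\sup\{c'\in[0,1]:B(c')\le0\}$. Whenever $c_n\to c$, every limit point of $\tau_{c_n}(q)$ is a maximizer for $c$, and so lies in $[\tau_c(q),\tilde\tau_c(q)]$. By Fatou's lemma,
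\[
B(c)\le\liminf_n B(c_n)\le\limsup_n B(c_n)\le\tilde B(c).
\]
A sequence with $B(c_n)\le0$ gives $B(c)\le0$, and hence $c<1$. A sequence strictly decreasing to $c$ then gives $\tilde B(c)\ge0$. So some $\lambda\in[0,1]$ makes the bundle price zero.
\end{proof}

\end{document}
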